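# Risk Sharing Without Convexity Among Finitely Many Agents: A Sharp Shapley–Folkman Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study risk sharing among $N$ agents with law invariant, non-convex preferences on a non-atomic state space. Although the commodity space is infinite dimensional, a Shapley–Folkman theorem holds, with the number of beliefs in place of the number of commodities. If positions have bounded size and there are $k$ beliefs, aggregate sets are within $O(k\log(2N/k))$ of their convex hulls, uniformly over states. Under a common belief, the $L^p$ distance is bounded independently of $N$ for finite $p$. If all beliefs may differ, with densities between $1/R$ and $R$ for some $R\ge2$, the uniform distance is $O(\min\{N,\sqrt{N\log R}\})$. All three orders are optimal. We deduce sharp bounds on the duality gap of the risk sharing problem. We also prove that approximate competitive equilibria exist, with excess demand of optimal order, for a class of preferences that includes prospect theory.

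## 1. Introduction

Suppose $N$ agents with risk measures $\varrho_1,\dots,\varrho_N$ must divide a bounded random loss $\mathcal X$. The efficient divisions solve

$$\sum_{i=1}^N\varrho_i(X_i)\longrightarrow\min!\qquad\text{subject to}\quad\sum_{i=1}^NX_i=\mathcal X.\tag{1}$$

Convexity is what allows (1) to be solved by duality and decentralized by prices. It fails for Value-at-Risk and for the preferences of Tversky and Kahneman [TK92].

Melnikov [Mel25] recovers convexity of the value function by passing to a continuum of agents. He assumes a finite state space, a common positively homogeneous preference, consistent preferences, or a saturated agent space. His results do not say how close a market with $N$ participants is to this limit, and they give welfare theorems but no general existence theorem. For finite non-convex economies, equilibria are known under structural restrictions; see Jin, Xia, and Zhou [JXZ19] and Lauzier, Lin, Wakker, and Wang [LLWW26].

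With finitely many commodities, the Shapley–Folkman theorem connects finite economies to the continuum. It bounds excess demand (Starr [Sta69]) and the duality gap (Aubin and Ekeland [AE76]) in terms of the dimension. In infinite dimensions, Cassels [Cas75] gives an error of order $\sqrt N$ in $L^2$, which allows large imbalances in rare states. In $L^\infty$ there is no convexification in general (see Artstein and Kadets [AK25]). For instance, if $\xi_i$ are independent fair signs, the convex hull of $\sum_i\{-\xi_i,\xi_i\}$ contains $0$, while every element of this sum has supremum norm $N$.

We show that law invariance restores the theorem.

**Theorem A.** *Take $N$ sets of $[0,1]$-valued random variables, each law invariant under the belief of one agent. Up to absolute constants, the largest possible distance between their Minkowski sum and its convex hull is as follows.*

| Beliefs | Norm | Worst-case distance |
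|---|---|---|
| One common belief | $L^p$, $1\le p\le\infty$ | $1+\log\min\{p,N\}$ |
| At most $k\le N$ beliefs | $L^\infty$ | $k(1+\log(N/k))$ |
| Any number, with densities in $[1/R,R]$, $R\ge2$ | $L^\infty$ | $\min\{N,\sqrt{N\log R}\}$ |

No continuity, homogeneity, or risk aversion is assumed, and the sets may all differ. The upper bounds are Theorems 1 and 2, and the lower bounds are in Theorem 5. The $L^\infty$ rates are also the worst-case duality gaps of the risk sharing problem under position limits (Theorems 3 and 5).

Our second result is an existence theorem for ordinal preferences, which need not be cash additive.

**Theorem B.** *Suppose $N$ agents hold $k$ beliefs and have continuous, strictly monotone, law invariant preferences over $[0,1]$-valued losses. Suppose endowments are interior. Then there are a pricing measure and exactly optimal choices whose excess demand is at most $4k(1+\log(N/k))$ in absolute value, almost surely. This order cannot be improved.*

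Under a common belief, markets therefore clear up to $O(\log N/N)$ per capita in almost every state.

The closest earlier convexification results under law invariance are limit theorems for a single law (Mao and Wang [MW15]) and for a single risk measure (Wang [Wan16]). Our proofs reduce the problem to discrepancy theory and borrow several of its tools. Lemma 3(i) is a weighted, multiple-choice form of the bound of Eisenbrand, Pálvölgyi, and Rothvoß [EPR13] for monotone matrices. It is proved by iterated rounding in the manner of [KK82], and the logarithm for such matrices is known to be necessary [NNN12]. Our logarithmic lower bound uses the Haar tree argument found in Kunisky [Kun21]. What is new, to our knowledge, is the reduction itself, the $N$-independent $L^p$ estimate, the treatment of heterogeneous beliefs, and the economic conclusions.

Section 2 fixes the framework. Sections 3 and 4 state the convexification theorems. Section 5 treats the value function, Section 6 efficiency and equilibrium, and Section 7 sharpness. The longer proofs are in the appendices.

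## 2. The Basic Framework

Let $(\Omega,\mathscr F,\mathbb P)$ be a non-atomic probability space. The expectation $\mathbb E$ and the spaces $L^p$ refer to $\mathbb P$, and $p'$ is the exponent conjugate to $p$. Positive values are losses. We write $\mathscr M_{\mathbb P}$ for the set of probability measures $\mathbb S\ll\mathbb P$.

### 2.1. Beliefs and Limits

Agent $i\in\{1,\dots,N\}$ has a *belief* $\mathbb Q_i\sim\mathbb P$, with density $r_i=d\mathbb Q_i/d\mathbb P$, and a *limit* $L_i>0$. Let $\pi$ be a partition of the agents into groups, such that the members of each group $B$ share a belief $\mathbb Q_B$. List the limits in $B$ as $L_{B,1}\ge L_{B,2}\ge\cdots$, and put

$$\Lambda=\sum_{B\in\pi}\sum_{j=1}^{|B|}\frac{L_{B,j}}{j}.$$

If there are $k$ groups and all $L_i\le L$, then $\Lambda\le Lk(1+\log(N/k))$. Equal limits and nearly equal groups attain this bound within a factor $2$.

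When there is one group, we order $L_1\ge\dots\ge L_N$ and put

$$\Lambda_p=\sum_{j\le\min\{p,N\}}\frac{L_j}{j}\le L_1(1+\log p).$$

### 2.2. Law Invariant Sets

A set $S\subseteq L^\infty$ is *$\mathbb Q$-law invariant* if it contains every random variable with the same $\mathbb Q$-law as one of its members. It has *width at most $L$* if all its members take values in one interval of length $L$. Write $\overline{\operatorname{co}}\,S$ for its weak-star closed convex hull, and define

$$d_p(S)=\sup_{X\in\overline{\operatorname{co}}\,S}\ \inf_{Y\in S}\|X-Y\|_p.$$

For bounded sets, weak-star compactness gives $\overline{\operatorname{co}}\sum_iS_i=\sum_i\overline{\operatorname{co}}\,S_i$. In particular, $d_p$ is subadditive under Minkowski addition.

### 2.3. Risk Measures

A *risk measure* is a monotone map $\varrho:L^\infty\to\mathbb R$ with $\varrho(X+c)=\varrho(X)+c$ for constants $c$. It is *$\mathbb Q$-law invariant* if it depends only on $\mathbb Q$-laws. It has the *Lebesgue property* if it is continuous along bounded sequences converging in probability. It is *$\mathbb Q$-consistent* if it preserves the increasing convex order under $\mathbb Q$. Minima of $\mathbb Q$-law invariant convex risk measures are $\mathbb Q$-consistent [MW20].

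We write $\Box_{i=1}^N\varrho_i$ for the value function of (1), and $\operatorname{osc}X=\operatorname{ess\,sup}X-\operatorname{ess\,inf}X$.

## 3. Aggregate Convexity Under Shared Beliefs

**Theorem 1.** *For each $i$, let $S_i$ be a non-empty $\mathbb Q_i$-law invariant set of width at most $L_i$. Then*

$$d_\infty(S_1+\dots+S_N)\le4\Lambda.$$

*If $\mathbb Q_i=\mathbb P$ for all $i$, then for $1\le p<\infty$ we also have*

$$d_p(S_1+\dots+S_N)\le80\Lambda_p.$$

The proof is in Appendix B. A point of the convex hull assigns each agent a lottery over laws. We first select one law for each agent, keeping the sum of the quantile functions nearly fixed. Since quantile functions are monotone, the number of undecided agents can be halved at bounded cost. We then realize the selected laws on $\Omega$ with almost the required sum.

## 4. Aggregate Convexity Under Individual Beliefs

When all beliefs differ, $\Lambda=\sum_iL_i$, and Theorem 5 shows that convexification can fail completely. A bound on the extent of disagreement restores it.

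**Theorem 2.** *Assume the following holds.*

1. *Each $S_i$ is a non-empty $\mathbb Q_i$-law invariant set of width at most $L$.*
2. *For some $R\ge1$, we have $1/R\le r_i\le R$ for all $i$.*

*Then, for an absolute constant $C$,*

$$d_\infty(S_1+\dots+S_N)\le CL\sqrt{N\log(2R)}.$$

The bound $NL$ holds trivially. The proof of Theorem 2 is in Appendix C. It first makes the error small outside a rare event. It then removes the remaining error by exchanging losses between rare and ordinary states, at the rates set by each agent's own belief.

## 5. The Duality Gap of the Value Function

Call $(X_i)_{i=1}^N$ *$\mathcal X$-feasible* if $\sum_iX_i\ge\mathcal X$ and $\operatorname{osc}X_i\le L_i$ for every $i$. Thus the loss must be covered, exposures are limited, and cash transfers are free. Define

$$V(\mathcal X)=\inf\Big\{\sum_i\varrho_i(X_i):(X_i)\text{ is }\mathcal X\text{-feasible}\Big\}.$$

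Without the limits, monotonicity would make this the value of (1). The dual value is the convex risk measure

$$V_D(\mathcal X)=\sup_{\mathbb S\in\mathscr M_{\mathbb P}}\Big(\mathbb E^{\mathbb S}(\mathcal X)-\sum_i\alpha_i(\mathbb S)\Big),\qquad \alpha_i(\mathbb S)=\sup_{\operatorname{osc}Y\le L_i}\big(\mathbb E^{\mathbb S}(Y)-\varrho_i(Y)\big).$$

**Theorem 3.** *Let each $\varrho_i$ be a $\mathbb Q_i$-law invariant risk measure. Then $V_D\le V\le V_D+\Gamma$ on $L^\infty$, with $\Gamma$ as follows.*

1. *One may always take $\Gamma=8\Lambda$.*
2. *If all $L_i\le L$ and $1/R\le r_i\le R$, one may take $\Gamma=2CL\sqrt{N\log(2R)}$.*
3. *Suppose all $\mathbb Q_i=\mathbb P$. Include in $V$ and $V_D$ an agent $0$ with no limit, whose risk measure $\varrho_0$ is convex and $\kappa$-Lipschitz for the $L^p$ norm, where $p<\infty$. Then one may take $\Gamma=160\kappa\Lambda_p$.*

*Proof.* The inequality $V_D\le V$ follows from the definition of $\alpha_i$. Put

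$$S_i=\{Y:\operatorname{osc}Y\le L_i,\ \varrho_i(Y)=0\}.$$

For $Y\in S_i$, monotonicity gives $\operatorname{ess\,inf}Y\le-\varrho_i(0)\le\operatorname{ess\,sup}Y$. Hence $S_i$ has width at most $2L_i$. It is non-empty and $\mathbb Q_i$-law invariant, and $\alpha_i(\mathbb S)=\sup_{Y\in S_i}\mathbb E^{\mathbb S}(Y)$.

Let $m=V_D(\mathcal X)$, which is finite. The convex set $\overline{\operatorname{co}}\sum_iS_i-L^\infty_+$ is weak-star closed. It contains $\mathcal X-m$, since a separating functional would be a positive multiple of some $\mathbb S\in\mathscr M_{\mathbb P}$ with $\mathbb E^{\mathbb S}(\mathcal X)-m>\sum_i\alpha_i(\mathbb S)$. So for any $d>d_\infty(\sum_iS_i)$ there are $X_i\in S_i$ with $\sum_iX_i\ge\mathcal X-m-d$. Adding $m+d$ to $X_1$ shows $V(\mathcal X)\le m+d$. Theorems 1 and 2 now give the first two claims.

For the third, the set $\{\varrho_0\le0\}$ is convex and relatively $L^p$-closed, hence weak-star closed. In particular, $\alpha_0$ is somewhere finite, and $m$ is again finite. The same separation gives $\mathcal X-m=Y_0+Y$ with $\varrho_0(Y_0)\le0$ and $Y\in\overline{\operatorname{co}}\sum_{i\ge1}S_i$. Choose $X_i\in S_i$ with $\|Y-\sum_{i\ge1}X_i\|_p\le160\Lambda_p+\varepsilon$. Then $X_0=\mathcal X-\sum_{i\ge1}X_i$ satisfies $\varrho_0(X_0)\le m+\kappa(160\Lambda_p+\varepsilon)$. ∎

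For example, Expected Shortfall is $L^1$-Lipschitz. Under a common belief and bounded limits, a single unconstrained agent using it makes the *total* duality gap bounded in $N$.

### 5.1. Discussion of the Assumptions

As in the classical theorem, individual non-convexities must be bounded in some way. If $\varrho_1$ is arbitrary and all other agents use $\operatorname{ess\,sup}$, then $\Box_i\varrho_i=\varrho_1$ for every $N$.

Theorem 3 nevertheless applies to (1), because $\Box_i\varrho_i\le V$ for every choice of limits. Whenever the limits leave the dual value at $\mathcal X$ unchanged, the duality gap of (1) at $\mathcal X$ is at most $\Gamma$. As an instance, we obtain a rate of convergence to the minimal measure of [Wan16], which appears in [Mel25] as the value function of a continuum economy.

**Corollary 1.** *Let $\varrho$ be a positively homogeneous $\mathbb P$-consistent risk measure, and let $\Psi_\varrho=\inf_n\Box_{i=1}^n\varrho$. Then*

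$$0\le\big(\Box_{i=1}^N\varrho\big)(\mathcal X)-\Psi_\varrho(\mathcal X)\le8\operatorname{osc}(\mathcal X)\frac{1+\log N}{N}.$$

*Proof.* Since $\varrho\ge\mathbb E$ and $\varrho(0)=0$, the case of constant $\mathcal X$ is trivial. Otherwise set every limit equal to $L=\operatorname{osc}\mathcal X$.

Let $\mathcal X=\sum_{j\le n}Y_j$. By comonotonic improvement [Rüs13, Theorem 10.50] and cash additivity, we may make the $Y_j$ comonotonic and non-constant without increasing $\sum_j\varrho(Y_j)$. The numbers $\lambda_j=\operatorname{osc}(Y_j)/L$ then sum to $1$. Testing $\alpha_i$ on $Y_j/\lambda_j$ and averaging gives $\alpha_i(\mathbb S)\ge\mathbb E^{\mathbb S}(\mathcal X)-\sum_j\varrho(Y_j)$. Hence $V_D(N\mathcal X)\le N\Psi_\varrho(\mathcal X)$. Apply Theorem 3 at $N\mathcal X$ and divide by $N$. ∎

## 6. Applications to Pareto Efficiency and Competitive Equilibria

### 6.1. Pareto Efficiency

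The duality gap bounds the total amount agents could gain by trading away from an efficient allocation at suitable prices.

**Corollary 2.** *In the setting of Theorem 3, let $(X_i)$ be Pareto efficient among $\mathcal X$-feasible allocations. For every $\varepsilon>0$ there is $\mathbb S\in\mathscr M_{\mathbb P}$ with*

$$\sum_i\Big(\varrho_i(X_i)-\inf\big\{\varrho_i(Y):\operatorname{osc}Y\le L_i,\ \mathbb E^{\mathbb S}(Y)\ge\mathbb E^{\mathbb S}(X_i)\big\}\Big)\le\Gamma+\varepsilon.$$

*Proof.* Cash transfers turn any reduction in total risk into a Pareto improvement, so $\sum_i\varrho_i(X_i)=V(\mathcal X)$. The $i$th infimum equals $\mathbb E^{\mathbb S}(X_i)-\alpha_i(\mathbb S)$. Choose $\mathbb S$ within $\varepsilon$ of attaining $V_D(\mathcal X)$. ∎

### 6.2. Competitive Equilibria

We now drop cash additivity. Agent $i$ has an endowment $E_i$ and a real-valued disutility $\varphi_i$ on $\{Y:0\le Y\le L_i\}$. Put $\mathcal X=\sum_iE_i$. A loss $X_i$ is *optimal at* $\mathbb S\in\mathscr M_{\mathbb P}$ if it solves

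$$\varphi_i(Y)\longrightarrow\min!\qquad\text{subject to}\quad0\le Y\le L_i,\quad\mathbb E^{\mathbb S}(Y)\ge\mathbb E^{\mathbb S}(E_i).$$

**Theorem 4.** *Assume the following holds.*

1. *Each $\varphi_i$ is $\mathbb Q_i$-law invariant and continuous for convergence in probability.*
2. *Each $\varphi_i$ is strictly increasing: $Y\le Y'$ and $Y\ne Y'$ imply $\varphi_i(Y)<\varphi_i(Y')$.*
3. *There is $\delta>0$ with $\delta\le E_i\le L_i-\delta$ for all $i$.*

*Then there are $\mathbb S\in\mathscr M_{\mathbb P}$ and losses $X_i$ optimal at $\mathbb S$, with $\mathbb E^{\mathbb S}(X_i)=\mathbb E^{\mathbb S}(E_i)$, such that*

$$\Big\|\sum_iX_i-\mathcal X\Big\|_\infty\le4\Lambda.$$

The proof is in Appendix D. The theorem covers rank-dependent utility and cumulative prospect theory with any continuous, strictly increasing utility and weighting functions. These may differ across agents, and the bound does not depend on them.

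Markets can be cleared exactly if a few agents are excused from optimizing.

**Corollary 3.** *In the setting of Theorem 4, suppose $m=\lceil4\Lambda/\delta\rceil<N$. There are a pricing measure and losses $0\le X_i\le L_i$ with $\sum_iX_i=\mathcal X$, such that every budget holds with equality and all but at most $m$ agents choose optimally.*

*Proof.* Set aside $m$ agents, which does not increase $\Lambda$, and apply Theorem 4 to the others. Let $W$ be the sum of $E_i-X_i$ over those others. Then $\mathbb E^{\mathbb S}(W)=0$ and $|W|\le m\delta$. Give each agent set aside the loss $E_i+W/m$. ∎

## 7. Sharpness of the Bounds

Say that given beliefs and limits *admit non-convexity $\tau$* if all of the following exist.

- **(a)** Sets $S_i$ as in Theorem 1 with $d_\infty(\sum_iS_i)\ge\tau$.
- **(b)** $\mathbb Q_i$-consistent risk measures with the Lebesgue property, and losses $\mathcal X^\pm$ with midpoint $\mathcal X$, such that $V(\mathcal X^\pm)\le0$ and $(\Box_i\varrho_i)(\mathcal X)\ge\tau$.
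- **(c)** An economy as in Theorem 4 in which, at every pricing measure, all optimal choices satisfy $\|\sum_i(X_i-E_i)\|_\infty\ge\tau/3$.

Since $\Box_i\varrho_i\le V$, statement (b) gives a duality gap of at least $\tau$ both with and without the limits.

**Theorem 5.**

1. *For every partition $\pi$ and all limits, there are beliefs $(\mathbb Q_B)_{B\in\pi}$ admitting non-convexity $\Lambda/8$. If there is one group, its belief can be taken to be $\mathbb P$.*
2. *Let $R\ge2$ and all $L_i=1$. There are beliefs with $1/R\le r_i\le R$ admitting non-convexity $\frac1{60}\sqrt{N\min\{N,\lfloor\log_2R\rfloor\}}$.*
3. *For all limits and $1\le p<\infty$, there are $\mathbb P$-law invariant sets $S_i$ of width at most $L_i$ with $d_p(\sum_iS_i)\ge c\Lambda_p$, where $c>0$ is an absolute constant.*

The proof is in Appendix E. We do not determine the optimal constants, the transition between the rates as $R\downarrow1$, or whether the rate of Theorem 2 also holds in Theorem 4.

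## Appendix A. Some Auxiliary Results and Definitions

### A.1. Quantile Functions

Let $\mathcal I_L$ be the set of non-decreasing functions $q:(0,1)\to[0,L]$, identified when equal a.e. By Helly's theorem it is a compact convex subset of $L^1(0,1)$.

For bounded non-decreasing $q$, let $O_i(q)$ be the set of random variables whose $\mathbb Q_i$-quantile function is $q$. For $Z\in L^1$, let $z_i$ be the $\mathbb Q_i$-quantile function of $Z/r_i$, and put

$$h_i(q,Z)=\int_0^1q\,z_i\,dt,\qquad K_i(q)=\{Y\in L^\infty:\mathbb E(ZY)\le h_i(q,Z)\text{ for all }Z\in L^1\}.$$

We use the following standard facts; see [FS16, Rüs13].

- **(F1)** On a non-atomic space, every random variable equals its quantile function evaluated at some uniform variable. For a comonotonic pair, the same uniform variable can be used for both.
- **(F2)** (Hardy–Littlewood.) If $Z$ is integrable and $W$ is bounded, with quantile functions $z$ and $w$, then the expectation of $ZW$ is at most $\int_0^1zw\,dt$. Equality holds exactly when the pair is comonotonic.
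- **(F3)** $K_i(q)$ consists of the variables whose $\mathbb Q_i$-law is below the law of $q$ in convex order. By Strassen's theorem [Str65], each $Y\in K_i(q)$ has the form $Y=\int_0^1W(\cdot,u)\,du$, where $W$ has quantile function $q$ on $(\Omega\times(0,1),\mathbb Q_i\otimes\mathrm{Leb})$.

By (F1) and (F2), $h_i(q,Z)=\max_{X\in O_i(q)}\mathbb E(ZX)$. So $h_i$ is jointly continuous on $\mathcal I_L\times L^1$, and $K_i(q)$ is a weak-star compact convex set with support function $h_i(q,\cdot)$. Comparing support functions gives, for $\lambda_j\ge0$,

$$\sum_j\lambda_jK_i(q_j)=K_i\Big(\sum_j\lambda_jq_j\Big).\tag{2}$$

### A.2. Realizing Prescribed Laws

We need the theorem of Dvoretzky, Wald, and Wolfowitz [DWW51]. Given finitely many finite non-atomic measures $\mu$ and finitely many measurable $\gamma_v\ge0$ with sum $1$, there is a measurable partition $(A_v)$ with $\mu(A_v)=\int\gamma_v\,d\mu$ for all $\mu$ and $v$. The successive counter-monotonic coupling below is a known device in risk aggregation (cf. [EWW15]).

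**Lemma 1.** *Let $q_i\in\mathcal I_L$ and $Y_i\in K_i(q_i)$ for $i\le N$. Let $Z\in L^1$ satisfy $\mathbb E(ZY_i)=h_i(q_i,Z)$ for all $i$; the choice $Z=0$ is always allowed. Then there are $X_i\in O_i(q_i)$ with*

$$\mathbb E(ZX_i)=h_i(q_i,Z)\quad\text{for all }i,\qquad\Big\|\sum_i(X_i-Y_i)\Big\|_\infty\le2L.$$

*Proof.* Take $W_i$ as in (F3), and round it down to a variable $\widetilde W_i$ with values in $D=\{0,L/N,\dots,L\}$. Let $\beta_i(\omega,\cdot)$ be the law of $\widetilde W_i(\omega,\cdot)$, and let $m(\omega)$ be the sum of the means of these $N$ laws. Then $0\le\sum_iY_i-m\le L$.

For each $\omega$ we construct a coupling $(v_1,\dots,v_N)$ of these laws. Having coupled $v_1,\dots,v_{n-1}$, make $v_n$ counter-monotonic with their sum, and conditionally independent of them given that sum. If two counter-monotonic variables each have oscillation at most $L$, so does their sum, because their increments have opposite signs. By induction, $\sum_iv_i$ has oscillation at most $L$. The resulting probabilities $\gamma_v(\omega)$, $v\in D^N$, are Borel functions of the marginals, and

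$$\gamma_v(\omega)>0\ \Longrightarrow\ \Big|\sum_iv_i-m(\omega)\Big|\le L.$$

Apply [DWW51] to the measures $\mathbb Q_i$ and $\mathbb P(\,\cdot\cap\{\gamma_v=0\})$. We obtain a partition with $\mathbb Q_i(A_v)=\int\gamma_v\,d\mathbb Q_i$ and $A_v\subseteq\{\gamma_v>0\}$ a.s.

For $x\in D$, let $A_{i,x}$ be the union of the $A_v$ with $v_i=x$. Its $\mathbb Q_i$-probability is the probability that $\widetilde W_i=x$. On each non-null $A_{i,x}$, use (F1) to define $X_i$ comonotonic with $Z/r_i$, with conditional $\mathbb Q_i$-law equal to the law of $W_i$ given $\widetilde W_i=x$. Then $X_i\in O_i(q_i)$. On $A_v$ we have $0\le\sum_i(X_i-v_i)\le L$, and the three estimates together give $|\sum_i(X_i-Y_i)|\le2L$.

Finally, the hypothesis and (F2) show that $W_i$ and $Z/r_i$ are comonotonic. For values $x<x'$ of positive probability, there is therefore a threshold $c$ with $Z/r_i\le c$ on $\{\widetilde W_i=x\}$ and $Z/r_i\ge c$ on $\{\widetilde W_i=x'\}$. Since $A_{i,x}\subseteq\{\beta_i(\cdot,x)>0\}$ a.s., Fubini's theorem gives the same inequalities on $A_{i,x}$ and $A_{i,x'}$. So $X_i$ and $Z/r_i$ are comonotonic on all of $\Omega$, and (F2) finishes the proof. ∎

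The next lemma is a form of the closedness theorem of [JST06, Svi10].

**Lemma 2.** *If $S$ is $\mathbb Q_i$-law invariant and has finite width, then $\operatorname{co}S$ is norm dense in $\overline{\operatorname{co}}\,S$.*

*Proof.* We may assume that members of $S$ take values in $[0,L]$. Fix $Y\in\overline{\operatorname{co}}\,S$ and $\varepsilon>0$. Choose a $\mathbb Q_i$-conditional expectation $P$ onto a finite $\sigma$-algebra with $\|Y-PY\|_\infty<\varepsilon$. Since $P$ is weak-star to norm continuous, there is an average $Y'=\frac1n\sum_{j\le n}X_j$ of members of $S$ with $\|PY-PY'\|_\infty<\varepsilon$. By repeating terms we may assume $2L/n<\varepsilon$.

Each $PX_j$ is below $X_j$ in convex order. Lemma 1, for $n$ agents with belief $\mathbb Q_i$, gives $X_j'\in S$ whose average is within $\varepsilon$ of $PY'$, and so within $3\varepsilon$ of $Y$. ∎

## Appendix B. Proof of Theorem 1

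### B.1. Rounding Monotone Functions

Recall the Shapley–Folkman lemma [Sta69]. For sets $T_i\subseteq\mathbb R^n$, every point of $\sum_i\operatorname{co}T_i$ is a sum of points $x_i\in\operatorname{co}T_i$ with $x_i\in T_i$ for all but at most $n$ indices.

**Lemma 3.** *Consider a single group, with $L_1\ge\dots\ge L_N$. Let $F_i\subseteq\mathcal I_{L_i}$ and $\bar q_i\in\operatorname{co}F_i$.*

*(i) There are $q_i\in F_i$ with $\|\sum_i(q_i-\bar q_i)\|_\infty\le4\Lambda-2L_1$. If the $F_i$ are compact, it suffices that $\bar q_i$ lie in the $L^1$-closure of $\operatorname{co}F_i$.*

*(ii) For each $1\le p<\infty$, there are $q_i\in F_i$ such that every non-decreasing $z\in L^{p'}(0,1)$ satisfies*

$$\Big|\int_0^1z\sum_i(q_i-\bar q_i)\,dt\Big|\le77\Lambda_p\|z\|_{p'}.$$

*Proof.* We modify the $\bar q_i$ in stages, keeping each in $\operatorname{co}F_i$. Call $i$ *undecided* if its current function is not in $F_i$. Only undecided functions are changed. Put $L_i=0$ for $i>N$, and $\sigma_m=L_1+\dots+L_m$. For $q\in\mathcal I_{L_i}$ we use the conventions $q(0-)=0$ and $q(1+)=L_i$.

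*One stage.* Let $g$ be the sum of the undecided functions, let $\sigma$ be the sum of their limits, and fix an integer $n\ge1$. For $l=1,\dots,n-1$, choose $t_l,\theta_l\in[0,1]$ with

$$\theta_l\,g(t_l-)+(1-\theta_l)\,g(t_l+)=l\sigma/n.\tag{3}$$

The left side is a sum of affine functionals of the individual functions. By the Shapley–Folkman lemma in $\mathbb R^{n-1}$, we can change these functions so that at most $n-1$ remain undecided and their new sum $g'$ still satisfies (3). Both $g$ and $g'$ take values in $[0,\sigma]$. Both are at most $l\sigma/n$ to the left of $t_l$, and at least $l\sigma/n$ to its right. Hence

$$\|g-g'\|_\infty\le\sigma/n.\tag{4}$$

*Proof of (i).* Run stages $j=\lfloor\log_2N\rfloor,\dots,0$, with $n=2^j$. Stage $j$ starts with at most $2^{j+1}-1$ undecided indices and ends with at most $2^j-1$. So none remains at the end. The total error is at most

$$\sum_{j\ge0}2^{-j}\sigma_{2^{j+1}-1}=\sum_iL_i\sum_{j:\,2^{j+1}\ge i+1}2^{-j}\le\sum_i\frac{4L_i}{i+1}\le4\Lambda-2L_1.\tag{5}$$

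For compact $F_i$, approximate each $\bar q_i$ from $\operatorname{co}F_i$ and pass to a subsequence along which the rounded functions converge in $L^1$. The bound is preserved in the limit.

*Proof of (ii).* Let $\nu=\lfloor p\rfloor$, and choose $J$ with $4\nu\le2^J<8\nu$. Stages $j<J$ are unchanged. As in (5), their total uniform error is at most

$$\sum_{i<8\nu}\frac{4L_i}{i+1}\le4\Lambda_p+4L_1\log8\le13\Lambda_p.$$

At a stage $j\ge J$, take $n=2^{j-1}$ instead. The points $\frac12(2a/n)^{2p}$, for $a=0,\dots,n/2$, and their reflections about $\frac12$ divide $(0,1)$ into $n$ intervals. In addition to (3), preserve the integral of $g$ over each of them. There are $2^j-1$ constraints in all, so the count of undecided indices is as before, and (4) still holds.

The function $G(t)=\int_0^t(g-g')$ vanishes at the division points and is $\sigma/n$-Lipschitz. Put $\psi(t)=(2\min\{t,1-t\})^{1-1/(2p)}$. By the mean value theorem for $u\mapsto\frac12u^{2p}$, each $t$ is within $(2p/n)\psi(t)$ of a division point. Thus $|G|\le2p\sigma\psi/n^2$. Also $\|\psi'\|_p^p\le2^p\int_0^1u^{-1/2}du$, so $\|\psi'\|_p\le4$.

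For bounded non-decreasing $z$, integrating by parts twice gives

$$\Big|\int z(g-g')\,dt\Big|=\Big|\int G\,dz\Big|\le\frac{2p\sigma}{n^2}\int\psi\,dz=\frac{2p\sigma}{n^2}\Big|\int z\psi'\,dt\Big|\le\frac{8p\sigma}{n^2}\|z\|_{p'}.$$

Truncation extends this to all non-decreasing $z\in L^{p'}$. Since $\sigma\le4nL_1\le4n\Lambda_p$, the coefficient on the right is at most $64p\,2^{-j}\Lambda_p$. These coefficients sum over $j\ge J$ to at most $64\Lambda_p$, because $2^J\ge2p$. Adding the two contributions, and using $\|z\|_1\le\|z\|_{p'}$, proves (ii). ∎

### B.2. Proof of Theorem 1

By subadditivity of $d_\infty$, we may assume there is one group. We drop the index from $h_i$, $K_i$, and $z_i$. After translation, members of $S_i$ take values in $[0,L_i]$. Let $F_i\subseteq\mathcal I_{L_i}$ be the set of their quantile functions.

By Lemma 2, it suffices to approximate $X\in\sum_i\operatorname{co}S_i$. By (2), $X\in K(\bar q)$, where $\bar q=\sum_i\bar q_i$ and $\bar q_i\in\operatorname{co}F_i$.

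If $p=\infty$, take $q_i$ from Lemma 3(i) and put $\eta=4\Lambda-2L_1$. If $p<\infty$, take them from Lemma 3(ii) and put $\eta=77\Lambda_p$. Let $q=\sum_iq_i$. In both cases $\|z\|_{p'}=\|Z\|_{p'}$, since either $p'=1$ or the belief is $\mathbb P$. Therefore

$$\mathbb E(ZX)\le h(\bar q,Z)\le h(q,Z)+\eta\|Z\|_{p'}\qquad\text{for all }Z\in L^{p'}.$$

The sum of $K(q)$ and the closed $L^p$ ball of radius $\eta$ is convex and $\sigma(L^p,L^{p'})$-closed, because $K(q)$ is compact. By separation it contains $X$. So (2) gives $Y_i\in K(q_i)$ with $\|X-\sum_iY_i\|_p\le\eta$. Lemma 1 gives $X_i\in O_i(q_i)\subseteq S_i$ with $\|X-\sum_iX_i\|_p\le\eta+2L_1$, which proves both bounds. ∎

## Appendix C. Proof of Theorem 2

### C.1. Balancing on Several Events

For non-null events $G_1,\dots,G_M$ and $s\ge1$, put $\|f\|_*=\max_l\|f\|_{L^s(\mathbb P(\cdot|G_l))}$.

The next proof is the Gaussian partial coloring argument of Gluskin and Giannopoulos; see [Gia97]. It uses Royen's inequality [Roy14]: for the standard Gaussian measure $\gamma$ on $\mathbb R^n$ and symmetric closed convex sets $A,A'$, one has $\gamma(A\cap A')\ge\gamma(A)\gamma(A')$.

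**Lemma 4.** *If $|f_1|,\dots,|f_n|\le1$, there are signs $\varepsilon_a$ with $\|\sum_a\varepsilon_af_a\|_*\le62\sqrt{ns}+6M$.*

*Proof.* Suppose $n\ge6M$, and let

$$\mathcal C=\Big\{x\in\mathbb R^n:\Big\|\sum_ax_af_a\Big\|_*\le2\sqrt{ns}\Big\}.$$

A standard Gaussian variable has $L^s$ norm at most $\sqrt s$. So for Gaussian $x$, each of the $M$ norms in this definition has expectation at most $\sqrt{ns}$. Markov's inequality and Royen's inequality give $\gamma(\mathcal C)\ge2^{-M}\ge e^{-n/8}$.

Symmetry gives $\gamma(\mathcal C+y)\ge e^{-|y|^2/2}\gamma(\mathcal C)$. Hence the translates $\mathcal C+x/2$, for $x\in\{\pm1\}^n$, have total measure at least $2^ne^{-n/4}>e^{0.44n}$. Some point lies in more than $e^{0.44n}$ of them. A Hamming ball of radius $n/8$ has at most $e^{0.38n}$ points, so two of these translates have indices $x,x'$ differing in more than $n/8$ coordinates. Then $(x-x')/2\in2\mathcal C$.

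This assigns signs to more than $n/8$ of the functions, at cost $4\sqrt{ns}$. Repeat on the others until fewer than $6M$ remain, and sign those arbitrarily. The total is at most $4\sqrt{ns}\sum_{j\ge0}(7/8)^{j/2}+6M$. ∎

### C.2. Proof of Theorem 2

We may assume that all members of the $S_i$ take values in $[0,1]$. By Lemma 2, it suffices to approximate

$$X=\sum_i2^{-T}\sum_{j=1}^{2^T}X_{ij},\qquad X_{ij}\in S_i.$$

Since $0\le X\le N$, we can partition $\Omega$ into $M\le2\sqrt N$ non-null events $G$, on each of which $|X-c_G|\le\sqrt N$ for a constant $c_G$. Define $\|\cdot\|_*$ with these events and $s=2\log(2R)$.

*Step 1: selecting positions.* We halve the lists, following [LSV86]. When each agent has $2^t$ positions, pair them and apply Lemma 4 to all $N2^{t-1}$ differences. Keep the member of each pair that receives a plus sign. The sum of the agents' averages changes by at most $2^{-t}(62\sqrt{N2^{t-1}s}+12\sqrt N)$ in $\|\cdot\|_*$.

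Summing over $t=T,\dots,1$, we obtain $X_i\in S_i$ with $\|\sum_iX_i-X\|_*\le C_1\sqrt{Ns}$, for an absolute constant $C_1$. Put $a=e(C_1+1)\sqrt{Ns}$.

*Step 2: removing large errors.* Fix one event $G$, and write $\mathbb P_G=\mathbb P(\cdot|G)$ and $D=\sum_iX_i-c_G$. Then $\|D\|_{L^s(\mathbb P_G)}\le a/e$. Split $G$ into $A=G\cap\{|D|>a\}$ and $H=G\setminus A$. Since $e^{-s}=1/(4R^2)$,

$$\mathbb P_G(A)\le\frac1{4R^2},\qquad\int_A|D|\,d\mathbb P_G\le\frac a{4R^2},\qquad\mathbb P_G(H)\ge\frac12.\tag{6}$$

For $\omega\in A$ and $\omega'\in H$, let $\Delta_i=X_i(\omega')-X_i(\omega)$. Their sum is $\Delta=D(\omega')-D(\omega)\ne0$. Define

$$\theta_i=\frac{\mathbf 1_{\{\Delta_i\Delta>0\}}\,\Delta}{\sum_{j:\,\Delta_j\Delta>0}\Delta_j}\in[0,1].$$

Then $\sum_i\theta_i\Delta_i=\Delta$, and $\sum_i\theta_i|\Delta_i|=|\Delta|\le2|D(\omega)|$. Put

$$Y_i(\omega)=X_i(\omega)+\frac1{\mathbb P_G(H)}\int_H\theta_i\Delta_i\,\mathbb P_G(d\omega')\qquad(\omega\in A),$$

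$$Y_i(\omega')=X_i(\omega')-\frac1{\mathbb P_G(H)}\int_A\frac{r_i(\omega)}{r_i(\omega')}\,\theta_i\Delta_i\,\mathbb P_G(d\omega)\qquad(\omega'\in H).$$

Each right side is an average of values of $X_i$. For the second, this uses $R^2\,\mathbb P_G(A)/\mathbb P_G(H)\le1$.

Let $\phi$ be convex. By Jensen's inequality, $\phi(Y_i)$ is bounded above by the same two formulas with $X_i$ replaced by $\phi(X_i)$, with $\Delta_i$ replaced by $\phi(X_i(\omega'))-\phi(X_i(\omega))$, and with $\theta_i$ unchanged. Multiply by $r_i$ and integrate over $G$. The two double integrals cancel, so

$$\int_G\phi(Y_i)\,d\mathbb Q_i\le\int_G\phi(X_i)\,d\mathbb Q_i.\tag{7}$$

On $A$, the function $\sum_iY_i-c_G$ equals the average of $D$ over $H$, which lies in $[-a,a]$. On $H$, (6) gives

$$\Big|\sum_i(Y_i-X_i)\Big|\le2R^2\int_A2|D|\,d\mathbb P_G\le a.$$

Hence $|\sum_iY_i-c_G|\le2a$ throughout $G$.

*Step 3: restoring the laws.* Carry out Step 2 on every $G$. By (7) and (F3), $Y_i\in K_i(q_i)$, where $q_i$ is the $\mathbb Q_i$-quantile function of $X_i$. Lemma 1 gives $X_i'\in O_i(q_i)\subseteq S_i$ with $\|\sum_iX_i'-X\|_\infty\le2a+\sqrt N+2$. This is at most $C\sqrt{N\log(2R)}$. ∎

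## Appendix D. Proof of Theorem 4

We first find prices for a convexified economy, by the limiting method of Bewley [Bew72]. We then round without leaving the sets of optimal choices.

### D.1. The Convexified Economy

Regard $\varphi_i$ as a continuous function on $\mathcal I_{L_i}$. Let $C_i(u)$ be the set of $Y\in L^\infty$ for which there is a Borel probability measure $\lambda$ on $\{q\in\mathcal I_{L_i}:\varphi_i(q)\le u\}$ with

$$\mathbb E(Z'Y)\le\int h_i(q,Z')\,\lambda(dq)\qquad\text{for all }Z'\in L^1.\tag{8}$$

This set is convex, consists of $[0,L_i]$-valued variables, and contains every $Y$ with $\varphi_i(Y)\le u$. Its graph in $(Y,u)$ is closed when $Y$ carries the weak-star topology. Indeed, along a convergent net the measures $\lambda$ have a weakly convergent subnet, and both (8) and the condition $\int(\varphi_i-u)^+d\lambda=0$ pass to the limit.

For a probability density $Z$, the optimal disutility of agent $i$ is

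$$v_i(Z)=\min\{\varphi_i(q):q\in\mathcal I_{L_i},\ h_i(q,Z)\ge\mathbb E(ZE_i)\}.$$

It is $L^1$-continuous in $Z$. Lower semicontinuity follows from compactness. Upper semicontinuity follows because mixing a feasible $q$ with the constant $L_i$ makes the constraint strict.

Fix a finite partition $\mathscr G$ of $\Omega$ into non-null events. The $\mathscr G$-measurable densities form a simplex. To each such $Z$, assign the set of all $\mathbb E(\sum_iY_i-\mathcal X\mid\mathscr G)$ with $Y_i\in C_i(v_i(Z))$ and $\mathbb E(ZY_i)\ge\mathbb E(ZE_i)$. This correspondence has compact graph and non-empty convex values, and each of its vectors has non-negative price at $Z$. By the Gale–Nikaido–Debreu lemma [Deb59, §5.6], some value of such a correspondence contains a non-negative vector. Denote the corresponding objects by $Z^{\mathscr G}$ and $Y_i^{\mathscr G}$.

Direct the partitions by refinement. Along a subnet, $Y_i^{\mathscr G}\to Y_i$ weak-star, $v_i(Z^{\mathscr G})\to u_i$, and $Z^{\mathscr G}$ converges weak-star to a positive $\Phi\in(L^\infty)^*$ with $\Phi(1)=1$. Then

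$$Y_i\in C_i(u_i),\qquad\sum_iY_i\ge\mathcal X,\qquad\varphi_i(Y)<u_i\ \Longrightarrow\ \Phi(Y)\le\Phi(E_i).\tag{9}$$

### D.2. Countable Additivity of the Price

By the Yosida–Hewitt theorem [YH52], $\Phi=\mathbb E(Z\,\cdot)+\Phi_s$, where $Z\in L^1_+$, $\Phi_s\ge0$, and there are events $A_n$ with $\mathbb P(A_n)\to0$ and $\Phi_s(\mathbf 1_{\Omega\setminus A_n})=0$. Put $c=\Phi_s(1)$ and $w_i=\mathbb E(ZE_i)$.

Suppose $\varphi_i(Y)<u_i$. For large $n$, this remains true after replacing $Y$ by $L_i$ on $A_n$. Applying (9) and letting $n\to\infty$ gives $\mathbb E(ZY)+L_ic\le w_i+(L_i-\delta)c$. Thus

$$\varphi_i(Y)<u_i\ \Longrightarrow\ \mathbb E(ZY)\le w_i-\delta c.\tag{10}$$

If $u_i>\varphi_i(0)$, then $\varphi_i(Y)\le u_i$ implies $\varphi_i(tY)<u_i$ for $0\le t<1$. So (10) gives

$$\varphi_i(q)\le u_i\ \Longrightarrow\ h_i(q,Z)\le w_i-\delta c,\tag{11}$$

and (8) gives $\mathbb E(ZY_i)\le w_i-\delta c$. If instead $u_i=\varphi_i(0)$, then $Y_i=0$ by strict monotonicity, and $\mathbb E(ZY_i)\le w_i-\delta(1-c)$.

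By (9), $\sum_i\mathbb E(ZY_i)\ge\sum_iw_i$, and some $Y_i$ is non-zero. It follows that $c=0$, and then that $u_i>\varphi_i(0)$ for every $i$. So $Z$ is the density of some $\mathbb S\in\mathscr M_{\mathbb P}$, and

$$\mathbb E(ZY_i)=w_i\quad\text{for all }i,\qquad\sum_iY_i=\mathcal X\quad\text{on }\{Z>0\}.\tag{12}$$

No $Y$ satisfying the budget constraint has $\varphi_i(Y)<u_i$. Otherwise, mixing it slightly with the constant $L_i$ would contradict (10).

### D.3. Rounding Among Optimal Choices

Let $\lambda_i$ be a measure as in (8) for $Y_i\in C_i(u_i)$. By (11) and (12), it is concentrated on the compact set

$$F_i=\{q\in\mathcal I_{L_i}:\varphi_i(q)\le u_i,\ h_i(q,Z)=w_i\}.$$

Its barycenter $\bar q_i$ lies in the closed convex hull of $F_i$. Moreover $Y_i\in K_i(\bar q_i)$ and $\mathbb E(ZY_i)=h_i(\bar q_i,Z)$.

Fix a group $B$, with common density $r_B$. Put $Y_B=\sum_{i\in B}Y_i$ and $\bar q_B=\sum_{i\in B}\bar q_i$. By (2) and (F3), $Y_B=\int_0^1W(\cdot,u)\,du$ for some $W$ with quantile function $\bar q_B$. By the equality case of (F2), $W$ and $Z/r_B$ are comonotonic. So (F1) gives a uniform variable $U$ on $(\Omega\times(0,1),\mathbb Q_B\otimes\mathrm{Leb})$ such that $W=\bar q_B(U)$ and $Z/r_B$ is a non-decreasing function of $U$.

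Choose $q_i\in F_i$, for $i\in B$, by Lemma 3(i), and put $Y_i'=\int_0^1q_i(U(\cdot,u))\,du$. Then $Y_i'\in K_i(q_i)$ by Jensen's inequality, $\mathbb E(ZY_i')=h_i(q_i,Z)=w_i$, and

$$\Big\|\sum_{i\in B}Y_i'-Y_B\Big\|_\infty\le4\sum_j\frac{L_{B,j}}j-2L_{B,1}.$$

Apply Lemma 1 within $B$, with this $Z$ and $L=L_{B,1}$. It gives $X_i\in O_i(q_i)$ with $\mathbb E(ZX_i)=w_i$. Since $\varphi_i(X_i)\le u_i$, each $X_i$ is optimal at $\mathbb S$. Summing over the groups gives $\|\sum_i(X_i-Y_i)\|_\infty\le4\Lambda$.

By (12), this is the required bound on $\{Z>0\}$. On $\{Z=0\}$, every optimal choice vanishes by strict monotonicity. There we have $\sum_iX_i=0\le\mathcal X\le\sum_iY_i\le4\Lambda$, so the bound holds as well. ∎

## Appendix E. Proof of Theorem 5

### E.1. A Common Reduction

For a random variable $Y$, write $h_i(Y,Z)$ for $h_i$ evaluated at the $\mathbb Q_i$-quantile function of $Y$.

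**Lemma 5.** *Let $0\le f_i^\pm\le L_i$ and $\mathcal X=\frac12\sum_i(f_i^++f_i^-)$. Let $\tau>0$, and let $\mathcal Z$ be a finite set of bounded probability densities. Suppose that for every choice of signs $\varepsilon_i$ there is $Z\in\mathcal Z$ with*

$$\mathbb E(Z\mathcal X)-\sum_ih_i(f_i^{\varepsilon_i},Z)\ge\tau.\tag{13}$$

*Then the beliefs and limits admit non-convexity $\tau$. Moreover, the sets in (a) can be chosen with $d_p(\sum_iS_i)\ge\tau/\max_{Z\in\mathcal Z}\|Z\|_{p'}$ for all $p$.*

*Proof.* Let $S_i$ consist of the variables with the $\mathbb Q_i$-law of $f_i^+$ or $f_i^-$. Then $\mathcal X\in\operatorname{co}\sum_iS_i$. For each $Y\in\sum_iS_i$, (13) gives $Z\in\mathcal Z$ with $\mathbb E(Z(\mathcal X-Y))\ge\tau$. Hölder's inequality proves (a) and the last claim.

For (b), define

$$\varrho_i(Y)=\min_{\varepsilon=\pm}\ \max_{Z\in\mathcal Z}\big(h_i(Y,Z)-h_i(f_i^\varepsilon,Z)\big).$$

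This is a minimum of two $\mathbb Q_i$-law invariant convex risk measures with the Lebesgue property. Since $\varrho_i(f_i^\pm)\le0$, we have $V(\mathcal X^\pm)\le0$ for $\mathcal X^\pm=\sum_if_i^\pm$. Now suppose $\sum_iX_i\ge\mathcal X$. Let $\varepsilon_i$ attain the minimum at $X_i$, and take $Z$ from (13). Since $h_i(X_i,Z)\ge\mathbb E(ZX_i)$,

$$\sum_i\varrho_i(X_i)\ge\tau.\tag{14}$$

For (c), replace $f_i^\pm$ by $L_i/4+f_i^\pm/2$, and each $Z$ by $(1-\eta)Z+\eta$. For small $\eta>0$, the new data satisfy (13), and hence (14), with $\tau/3$ in place of $\tau$. The new $\varrho_i$ are strictly increasing, because the densities are positive. Take $\varphi_i=\varrho_i$ and $E_i=\frac12(f_i^++f_i^-)$.

At any pricing measure, one of $f_i^\pm$ satisfies the budget constraint. So optimal choices have $\varrho_i(X_i)\le0$. Add the constant $\|\sum_i(X_i-E_i)\|_\infty$ to $X_1$ and apply (14). This shows that the constant is at least $\tau/3$. ∎

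### E.2. Proof of Part 1

Consider a group $B$ with $n$ agents, labeled so that $L_1\ge\dots\ge L_n$. Put $\ell=\ell_B=\lfloor\log_2(n+1)\rfloor$. Take the complete binary tree with leaves $1,\dots,2^\ell$, and place agents $1,\dots,2^\ell-1$ at its internal nodes in breadth-first order.

Suppose the left and right subtrees of node $i$ have leaves $[a,b)$ and $[b,c)$. Define non-decreasing $[0,L_i]$-valued functions on the leaves by

$$g_i^+(x)=\tfrac12L_i\big(\mathbf 1_{x\ge a}+\mathbf 1_{x\ge c}\big),\qquad g_i^-(x)=L_i\mathbf 1_{x\ge b}.$$

For the remaining agents put $g_i^\pm=0$. Let $\bar g_i=\frac12(g_i^++g_i^-)$. At a node, $\bar g_i-g_i^{\varepsilon_i}$ equals $-\varepsilon_iL_i/4$ on $[a,b)$, equals $\varepsilon_iL_i/4$ on $[b,c)$, and vanishes elsewhere.

Given the signs, descend from the root, always entering the subtree on which this difference is positive. The $t$th node visited has index at most $2^t-1$. So the leaf $x_B$ that is reached satisfies

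$$\sum_{i\in B}(\bar g_i-g_i^{\varepsilon_i})(x_B)\ge\frac14\sum_{t=1}^{\ell}L_{2^t-1}\ge\frac16\sum_{i=1}^n\frac{L_i}i.\tag{15}$$

The last step uses $n\le2^{\ell+1}-2$ and $\sum_{i=2^t-1}^{2^{t+1}-2}1/i\le3/2$.

We now choose beliefs under which no rearrangement can repair this deficit. Partition $\Omega$ into non-null cells $\Omega_x$, indexed by $x\in\prod_B\{1,\dots,2^{\ell_B}\}$. Let $M$ be the number of cells, and put $\lambda=24NM$. Let $\mathbb Q_B(\Omega_x)$ be proportional to $\lambda^{-x_B}$, and let $\mathbb Q_B(\cdot|\Omega_x)=\mathbb P(\cdot|\Omega_x)$. By non-atomicity, the cells can be chosen so that one of these beliefs is $\mathbb P$.

For $i\in B$, let $f_i^\pm$ equal $g_i^\pm(x_B)$ on $\Omega_x$. Put $Z_x=\mathbf 1_{\Omega_x}/\mathbb P(\Omega_x)$. If $Y$ has the $\mathbb Q_B$-law of $f_i^\pm$, monotonicity of $g_i^\pm$ gives

$$\mathbb Q_B\big(Y>g_i^\pm(x_B)\big)\le\sum_{y:\,y_B>x_B}\mathbb Q_B(\Omega_y)\le\frac M\lambda\,\mathbb Q_B(\Omega_x).$$

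Hence $h_i(f_i^\pm,Z_x)\le g_i^\pm(x_B)+L_i/(24N)$. These error terms sum to at most $\Lambda/24$. Choosing each $x_B$ as in (15) gives (13) with $\tau=\Lambda/6-\Lambda/24=\Lambda/8$. ∎

### E.3. Proof of Part 2

Let $\xi_1,\dots,\xi_N$ be independent fair signs under $\mathbb P$. Let $r_i$ equal $2/(1+R)$ on $\{\xi_i=1\}$ and $2R/(1+R)$ on $\{\xi_i=-1\}$. Put $f_i^+=\mathbf 1_{\{\xi_i=1\}}$ and $f_i^-=\frac12$.

If a density satisfies $\operatorname{ess\,sup}Z\le R\operatorname{ess\,inf}Z$, then $Z/r_i$ is comonotonic with $\xi_i$. So $h_i(f_i^\pm,Z)=\mathbb E(Zf_i^\pm)$. The left side of (13) then equals $\frac14\mathbb E(Z\Sigma)$, where $\Sigma=-\sum_i\varepsilon_i\xi_i$.

Let $m=\min\{N,\lfloor\log_2R\rfloor\}$. Split $\Sigma$ into $m$ block sums $\Sigma_b$, each with at least $N/(2m)$ terms. Let $A$ be the event that all $\Sigma_b\ge0$, so that $\mathbb P(A)\ge2^{-m}\ge1/R$. A sum of $n$ fair signs has second moment $n$ and fourth moment at most $3n^2$. By Hölder's inequality, its first absolute moment is at least $\sqrt{n/3}$. Therefore

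$$\mathbb E(\Sigma\mid A)\ge\frac12\sum_b\mathbb E|\Sigma_b|\ge\frac{\sqrt{Nm}}5.$$

Take $Z$ proportional to $1+(R-1)\mathbf 1_A$. Since $(R-1)\mathbb P(A)\ge\frac12$,

$$\mathbb E(Z\Sigma)=\frac{(R-1)\mathbb P(A)}{1+(R-1)\mathbb P(A)}\,\mathbb E(\Sigma\mid A)\ge\frac{\sqrt{Nm}}{15}.$$

So Lemma 5 applies with $\tau=\sqrt{Nm}/60$. ∎

### E.4. Proof of Part 3

Apply the construction of §E.2, with belief $\mathbb P$, to the $n=\min\{N,\lfloor\sqrt p\rfloor\}$ agents with the largest limits. Put $S_i=\{0\}$ for the others. Then $\tau=\Lambda_n/8$, $M\le2n$, $\lambda\le48n^2$, and $\mathbb P(\Omega_x)\ge\lambda^{-M}$. Since $p\ge n^2$,

$$\|Z_x\|_{p'}=\mathbb P(\Omega_x)^{-1/p}\le(48n^2)^{2/n}\le e^8.$$

If $n=N$, then $\Lambda_p=\Lambda_n$. Otherwise $p<4n^2$, so

$$\Lambda_p-\Lambda_n\le L_n\log(4n)\le2L_n\log(n+1)\le2\Lambda_n.$$

In either case Lemma 5 gives $d_p(\sum_iS_i)\ge\Lambda_p/(24e^8)$. ∎
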